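\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{A converse theorem for the Bailey chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33D15; Secondary: 11F37, 39A13}
\keywords{Bailey pairs, Bailey chain, mock theta functions}

\begin{abstract}
For all $q$-hypergeometric Bailey pairs satisfying an integrality condition, we determine when infinitely many multisums in the Bailey chain are modular or mock modular. This happens only for pairs of Andrews--Gordon type, whose multisums are quotients of theta series. In particular, no such chain contains infinitely many mock theta functions. We also show that if the coefficients of $\alpha_n$ grow exponentially, then only finitely many of the multisums are even mixed mock modular.
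\end{abstract}

\maketitle

\section{Introduction}
\subsection{Bailey pairs}
Two sequences $(\alpha_n,\beta_n)_{n\ge0}$ form a \emph{Bailey pair} relative to $a$ when
\begin{equation}\label{pair}
\beta_n=\sum_{j=0}^n\frac{\alpha_j}{(q)_{n-j}(aq)_{n+j}},
\end{equation}
where $(x)_n=(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$. We take $a=q^\ell$ with $\ell\ge0$ an integer. Andrews \cite{An1} showed that each pair generates a \emph{Bailey chain} of identities
\begin{equation}\label{chain}
\begin{aligned}
S_k(q)&:=\sum_{n_k\ge\dots\ge n_1\ge0}\frac{a^{n_1+\dots+n_k}q^{n_1^2+\dots+n_k^2}}{(q)_{n_k-n_{k-1}}\cdots(q)_{n_2-n_1}}\beta_{n_1}\\
&=\frac1{(aq)_\infty}\sum_{n\ge0}a^{kn}q^{kn^2}\alpha_n .
\end{aligned}
\end{equation}

For some pairs the last sum is a theta series, as in the Andrews--Gordon identities. Define an even function $\tilde\alpha$ on $\ell/2+\Z$ by $\tilde\alpha(\pm(n+\ell/2))=(q)_\ell\alpha_n$, with the value doubled if $n=\ell=0$, and by $\tilde\alpha(\nu)=0$ for $|\nu|<\ell/2$. We say that the pair is of \emph{Andrews--Gordon type} if $\tilde\alpha(\nu)=\vartheta(\nu)+\vartheta(-\nu)$, where
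\begin{equation}\label{AG}
\vartheta(\nu)=\chi(\nu)q^{\lambda\nu^2+b\nu+c}\qquad\text{or}\qquad
\vartheta(\nu)=\nu^dq^c\sum_\lambda\chi_\lambda(\nu)q^{\lambda\nu^2}.
\end{equation}
Here $\lambda,b,c\in\Q$, $d\in\{0,1\}$, the functions $\chi$ and $\chi_\lambda$ are periodic, and the sum is finite. In this case
\begin{equation}\label{AGsum}
S_k(q)=\frac{q^{-k\ell^2/4}}{(q)_\infty}\sum_{\nu\in\ell/2+\Z}\vartheta(\nu)q^{k\nu^2},
\end{equation}
which is a power of $q$ times a weakly holomorphic modular form of weight $0$ or $1$ whenever it converges.

We shall prove a converse for the following class of pairs. A \emph{terminating multisum} is a $\Q(q)$-linear combination of sequences
\begin{equation*}
n\mapsto\sum_{\mathbf j}(-1)^{L_0(n,\mathbf j)}q^{Q(n,\mathbf j)}\prod_{i=1}^r(q^{a_i};q^{b_i})_{L_i(n,\mathbf j)}^{\pm1}.
\end{equation*}
Here $a_i,b_i$ are positive integers, the $L_i$ are integral affine forms, and $Q$ is an integer-valued quadratic polynomial. The point $(n,\mathbf j)$ runs over the lattice points of a rational polyhedron, of any dimension, on which $|\mathbf j|=O(n+1)$ and $L_1,\dots,L_r\ge0$. By \eqref{pair} and its inverse, $\alpha_n$ is a terminating multisum if and only if $\beta_n$ is. Such a pair is \emph{admissible} if
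\begin{equation}\label{adm}
D_n(q)\,(q)_\ell\,\alpha_n\in\Z[q^{\pm1}]\quad\text{for all $n$},\qquad D_n(q)=\prod_i\Phi_{d_i}(q^{u_in+v_i}),
\end{equation}
for some fixed finite list of cyclotomic polynomials $\Phi_{d_i}$ with $d_i\ge2$ and integers $u_i,v_i$. One can take $D_n=1$ exactly when $(q)_{2n+\ell}\beta_n\in\Z[q^{\pm1}]$ for all $n$. This covers every pair in \cite{LO4}, including those of Andrews and of Bringmann and Kane. The pair behind Ramanujan's $f(q)$ is admissible with $D_n=1+q^n$.

\subsection{Mock theta functions}
Many classical mock theta functions occur as $S_1$ for some pair. Lovejoy and Osburn \cite{LO1,LO4} found pairs for which a mock theta function appears one step later. For instance, their double sums $\mathcal M_6$, $\mathcal M_{11}$, $\mathcal M_{13}$ and $\mathcal M_{18}$ are, up to a power of $q$, of the form $S_2$. In \cite{LO2,LO3} they observed in examples that further iteration gives only \emph{mixed} mock modular forms, which are sums of products of modular and mock modular forms. The infinite families of mock theta multisums in \cite{Lo,LO2} avoid this by changing the base or varying the pair. This leaves the question of whether some other pair has a chain of mock theta functions, or a modular chain of a new kind. Our main result shows that no admissible pair does.

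We call a $q$-series \emph{modular} if, after adding a Laurent polynomial and multiplying by a rational power of $q$, it becomes a weakly holomorphic modular form of weight in $\frac12\Z_{\ge0}$ on a congruence subgroup. We call it \emph{mock modular} if it becomes instead the holomorphic part of a harmonic weak Maass form of such a weight, with shadow holomorphic at the cusps. Mock theta functions are of this kind \cite{Za2,Zw}.

\begin{theorem}\label{main}
For an admissible Bailey pair the following are equivalent.
\begin{enumerate}
\item[(i)] The pair is of Andrews--Gordon type.
\item[(ii)] $S_k$ is modular for all large $k$.
\item[(iii)] $S_k$ is modular or mock modular for infinitely many $k$.
\end{enumerate}
\end{theorem}

In (iii) the weight, the level and the power of $q$ may depend on $k$ in any way.

\begin{corollary}\label{cor}
The Bailey chain of a nonzero admissible pair contains only finitely many mock theta functions.
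\end{corollary}

Our second result concerns mixed mock modularity. Say that $f$ is of \emph{real type} if for each root of unity $\zeta$ there is a real number $V$ such that
\begin{equation}\label{realtype}
|f(\zeta e^{-t})|\le\exp\bigl(V\re(1/t)+o(1/|t|)\bigr)
\end{equation}
as $t\to0$ along any ray with $|\arg t|<\pi/2$. These functions form a ring. It contains the modular and mock modular series, by their expansions at the cusps and the polynomial growth of their non-holomorphic parts. It also contains every $q$-series with polynomially bounded coefficients. Hence it contains all mixed mock modular forms, and all false or indefinite theta series of any rank multiplied by modular forms. Write $\|B\|$ for the sum of the absolute values of the coefficients of a Laurent polynomial $B$.

\begin{theorem}\label{growth}
If an admissible pair satisfies
\begin{equation*}
\limsup_{n\to\infty}\tfrac1n\log\|D_n(q)\,(q)_\ell\,\alpha_n\|>0,
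\end{equation*}
then only finitely many $S_k$ are of real type. In particular, only finitely many are mixed mock modular.
\end{theorem}

For example, let $a=1$. Slater's pair with $\beta_n=1/(q)_{2n}$ is of Andrews--Gordon type. If instead $\beta_n=(-1)^nq^{Q(n)}/(q)_{2n}$, then \eqref{pair} gives $\alpha_n(1)=y^n+y^{-n}$ for $n\ge1$, where $y+y^{-1}=-3$. So Theorem \ref{growth} applies for every $Q$.

Theorem \ref{growth} is an analogue of Thurston's hyperbolic Dehn surgery theorem, with $k$ as the surgery coefficient. Growth that violates \eqref{realtype} was found in $q$-series attached to particular hyperbolic manifolds by Garoufalidis and Zagier \cite{GZ} and Wheeler \cite{Wh}. Testing modularity by asymptotics goes back to Ramanujan and underlies the work on Nahm sums in \cite{CGZ,HB,VZ,Za1}. Here the summands may have mixed signs and their saddle points may be degenerate, so we use only a recurrence for $\alpha_n$ and the freedom to let $k$ grow. We do not obtain a bound for the exceptional $k$, and we do not determine which of the remaining pairs have mixed mock modular chains.

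Section 2 reduces Theorem \ref{growth} to a statement near one root of unity, and Section 3 completes its proof. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4.

\section{The growth of admissible pairs}
Put $A_{2n+\ell}(q)=(q^4;q^4)_\ell\,\alpha_n(q^4)$, and let the remaining $A_n$ be zero. Then
\begin{equation}\label{Fk}
F_k(q):=\sum_{n\ge0}q^{kn^2}A_n(q)=q^{k\ell^2}(q^4;q^4)_\infty S_k(q^4).
\end{equation}
If $S_k$ is of real type, so is $F_k$. From now on $D_n$ denotes a product of the form in \eqref{adm} for which $B_n:=D_nA_n\in\Z[q^{\pm1}]$. For $|q|<1$, $1/D_n$ is bounded by a power of $1/(1-|q|)$, uniformly in $n$.

Both $A_n$ and $B_n$ are terminating multisums. They are therefore \emph{$q$-holonomic}: each satisfies a nonzero linear recurrence with coefficients polynomial in $q$ and $q^n$ \cite{GL}. The same holds for $\zeta^{kn^2}A_n(\zeta q)$ when $\zeta$ is a root of unity \cite{GK}. For $v\in\C$ define
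\begin{equation*}
\Psi_\zeta(v)=\limsup_{n\to\infty,\ v'\to v}\frac1n\log\bigl|B_n(\zeta e^{\ii v'/n})\bigr|.
\end{equation*}

\begin{lemma}\label{arcs}
There is a $K$ such that, for $n\ge1$, $\|B_n\|\le e^{Kn}$ and the exponents of $B_n$ lie in $[-Kn^2,Kn^2]$. If $\limsup\frac1n\log\|B_n\|>0$, then $\Psi_\zeta(v)>0$ for some $\zeta$ and some $v>0$.
\end{lemma}

\begin{proof}
The multisum $B_n$ has polynomially many terms, each of order $O(n^2)$ at $q=0$ and $q=\infty$. This bounds the exponents. For $|q|=e^{-\delta/n}$ and $M\ge0$, expanding the logarithm gives
\begin{equation}\label{logbound}
\bigl|\log|(q^a;q^b)_L|\bigr|\le\sum_{m=1}^M\frac2{m|1-q^{bm}|}+O\Bigl(\frac n{\delta(M+1)}\Bigr).
\end{equation}
Taking $\delta=1$, $M=0$ and using Cauchy's estimate bounds $\|B_n\|$. It follows that $\Psi_\zeta$ is subharmonic or identically $-\infty$, and that $\Psi_\zeta(v)\le K+K|\im v|$.

Suppose that $\Psi_\zeta(v)\le0$ for all $\zeta$ and all $v>0$. By complex conjugation this also holds for $v<0$, so $\Psi_\zeta(v)\le K|\im v|$ by the Phragm\'en--Lindel\"of principle. Fix a small $\delta>0$, and choose first $M$ and then $U$ large. Then \eqref{logbound} is at most $\delta n$ unless $\arg q$ is within $U/n$ of the argument of one of finitely many roots of unity. On these arcs $|B_n|\le e^{(K\delta+o(1))n}$, by the bound for $\Psi_\zeta$. Hence $|B_n|\le e^{O(\delta)n}$ on the whole circle $|q|=e^{-\delta/n}$, and so $\|B_n\|\le e^{O(\delta)n}$ for large $n$. Now let $\delta\to0$.
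\end{proof}

\begin{lemma}\label{generic}
Suppose that $\Omega(v):=v\Psi_\zeta(v)$ is positive for some $v>0$, and let $\mathcal E$ be a countable set. Then there is a $\theta>0$ such that $\Omega(v)-\theta v^2$ has a positive maximum on $(0,\infty)$, attained at a single point, and this point is not in $\mathcal E$.
\end{lemma}

\begin{proof}
As $\Omega$ is upper semicontinuous and $\Omega(v)\le Kv$, a positive maximum exists for all small $\theta$. It is a convex function of $\theta$, and the maximizer is unique wherever this function is differentiable. So it suffices to show that no $v_1$ is a maximizer for two values of $\theta$.

If it were, there would be real $\beta$ and $c>0$ such that the subharmonic function $W(y)=\Psi_\zeta(v_1+y)-\Psi_\zeta(v_1)-\beta\re y$ satisfies $W(y)\le-\pi c|y|$ for small real $y$. On a small upper or lower half-disc put $u=\mp\ii y$, so that $\re u>0$. The harmonic function $c\re(u\log u)+C\re u$ equals $-\pi c|y|/2$ on the diameter. For large $C$ it also majorizes $W$ on the semicircle, by upper semicontinuity at the two corners. Thus $W(y)\le|\im y|(c\log|y|+C)\le0$ near $0$. By the maximum principle $W$ vanishes near $0$, a contradiction.
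\end{proof}

\section{Proof of Theorem \ref{growth}}
Fix $\zeta$ as in Lemma \ref{arcs}, and fix the class of $k$ modulo the order of $\zeta$. Write
\begin{equation*}
q=\zeta e^{\ii h},\qquad\sigma=1/h=X(1-\ii\eps),\qquad A_n^*=\zeta^{kn^2}A_n(q),
\end{equation*}
where $X>0$ and $\eps$ is real. Then $F_k=\sum_ne^{\ii kn^2/\sigma}A_n^*$ for $\eps>0$. When $\eps\approx\theta/k$, the largest terms of this sum are exponentially large in $X$. We must show that they cannot cancel for all such $\eps$.

Three tools are needed. The first is the \emph{indicator} $\limsup_{X\to\infty}X^{-1}\log|f(X\sigma)|$ of a holomorphic function $f$ of exponential type in a sector of opening less than $\pi$. It is a convex function of $\sigma$ or is identically $-\infty$, and the upper bound it gives is locally uniform \cite[Ch.~I]{Le}. We write $I_f(\eps)$ for its value at $1-\ii\eps$. The second is a standard gluing lemma.

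\begin{lemma}\label{glue}
Let $\lambda>1$, and let $f_j$ be holomorphic on the part $\lambda^{j-1}<|\sigma|<\lambda^{j+2}$ of a sector of opening less than $\pi$. Suppose that $f_{j+1}-f_j=O(e^{-M|\sigma|})$ with $M>0$. Then on a slightly smaller sector there is a holomorphic $f$ with $f-f_j=O(e^{-cM|\sigma|})$, where $c>0$ depends only on an upper bound for the opening.
\end{lemma}

\begin{proof}
Rotate so that the positive axis bisects the sector, and multiply by $e^{M\sigma/2}$. The Cauchy integrals of the jumps along the arcs $|\sigma|=\lambda^{j+1}$ have a bounded sum. Subtract this sum and divide by $e^{M\sigma/2}$.
\end{proof}

The third is the formal theorem of Hukuhara and Turrittin.

\begin{theorem}[{\cite[Ch.~II]{Wa}; see also \cite{BM}}]\label{HT}
Let $\mathcal B=\sum_{j\ge0}\mathcal B_j(v)h^j$ be a formal series of square matrices holomorphic on a disc. Near each point outside a countable set, $hY'=\mathcal BY$ has a formal solution $\hat Ye^Q$ of the following kind. The matrix $\hat Y$ and its inverse are Laurent series in some $h^{1/p}$, and $Q$ is a diagonal polynomial in $h^{-1/p}$ without constant term. All coefficients are holomorphic, and the entries of $hQ'$ tend to the eigenvalues of $\mathcal B_0$ as $h\to0$.
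\end{theorem}

The next result is a WKB expansion which allows repeated and degenerate characteristic roots. For simple roots see \cite{GG}. The integral operator in its proof comes from the complex WKB method of Buslaev and Fedotov; see \cite{FS}.

\begin{proposition}\label{wkb}
For each $v_*>0$ outside a countable set there are a disc $U$ about $v_*$, a sector $\Sigma=\{|\arg\sigma|<\delta,\ |\sigma|>1/\delta\}$, an integer $r\ge0$, and functions
\begin{equation*}
y_j(v)=e^{Q_j(v)}(\eta_j(v)+o(1)),\qquad Q_j(v)=\sigma\varphi_j(v)+o(\sigma)\qquad(1\le j\le r),
\end{equation*}
holomorphic in $(v,\sigma)\in U\times\Sigma$, with the following properties.
\begin{enumerate}
\item[(a)] If $\varphi_j\ne\varphi_l$, then $\varphi_j'-\varphi_l'$ takes no value in $2\pi\ii\Z$.
\item[(b)] If $\varphi_j=\varphi_l$ but $Q_j\ne Q_l$, then $Q_j-Q_l=\sigma^\beta(g(v)+o(1))$ with $0<\beta<1$ and $g$ injective on $U$.
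\item[(c)] A nontrivial linear combination of those $\eta_j$ which share the same $Q_j$ has fewer than $r$ zeros in $U$.
\item[(d)] There are holomorphic functions $C_j(\sigma)$ of exponential type on $\Sigma$ such that, for $nh\in U$,
\begin{gather*}
A_n^*=\sum_jC_j\,y_j(nh)+O(1),\\
|C_je^{Q_j(nh)}|\le|\sigma|^{O(1)}\Bigl(1+\max_{0\le l<r}|A^*_{n+l}|\Bigr).
\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
We exclude $v_*\in\pi\Q$, so that $D_n^{\pm1}=O(|\sigma|^{O(1)})$ and $A_n^*=O(e^{O(|\sigma|)})$ for $nh$ near $v_*$. After division by a power of $h$, the recurrence reads $\sum_jP_j(nh,h)A^*_{n+j}=0$, where the $P_j$ are entire and do not all vanish at $h=0$. Shift the index so that $0$ and $r$ are the least and greatest $j$ with $P_j(v,0)\not\equiv0$. Exclude the zeros of $P_0(v,0)P_r(v,0)$ and the points where distinct roots of $\sum_jP_j(v,0)x^j$ collide.

\emph{Step 1: reduction to order $r$.} Starting from $A^*_{n+r}$, repeatedly replace every $A^*_{n+j}$ with $j\notin[0,r-1]$ using the recurrence. We solve for the term with coefficient $P_r$ if $j\ge r$, and for the term with coefficient $P_0$ if $j<0$. Each new term either is closer to $[0,r-1]$, or carries a factor $O(h)$ and has moved a bounded distance. Give the index $j$ the weight $L^{\operatorname{dist}(j,[0,r-1])}$, or the weight $1$ if $r=0$. Given $\kappa>0$, we can take $L$ large and then $h$ small so that each round multiplies the weighted sum of the coefficients outside $[0,r-1]$ by at most $\kappa$.

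We may perform $c|\sigma|$ rounds, with $c$ independent of $\kappa$. The $J$th round changes the coefficients inside $[0,r-1]$ by functions which are $O(\kappa^J)$ and holomorphic for small $|h|\le c/J$. By Cauchy's estimate, the sum of their Taylor series converges coefficientwise. If $r=0$ we obtain $A_n^*=O(1)$ and are done. Otherwise put $\mathbf A_n=(A^*_n,\dots,A^*_{n+r-1})^T$. For any prescribed $M$, Lemma \ref{glue} gives a holomorphic companion matrix $\mathcal M$ with
\begin{equation}\label{system}
\mathbf A_{n+1}=\mathcal M(nh,h)\mathbf A_n+O(e^{-M|\sigma|}).
\end{equation}
It has an asymptotic expansion $\sum\mathcal M_j(v)h^j$ independent of $M$, and $\mathcal M_0$ is the companion matrix of $\sum_jP_j(v,0)x^j$.

\emph{Step 2: formal solutions.} Choose one logarithm for each distinct eigenvalue of $\mathcal M_0$ and put $\mathcal B_0=\log\mathcal M_0$. The differential of $\exp$ at $\mathcal B_0$ is invertible. So we can choose $\mathcal B_1,\mathcal B_2,\dots$ in turn so that the time-one map of $dZ/ds=\mathcal B(v+sh)Z$ is $\sum\mathcal M_jh^j$. Theorem \ref{HT} then gives
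\begin{equation*}
\hat Y(v+h)\Lambda=\mathcal M\hat Y(v),\qquad\Lambda=e^{Q(v+h)-Q(v)},
\end{equation*}
as formal series. Normalize $Q$ to vanish at one point. Then (a) holds, and (b) holds on a small disc once we exclude the zeros of the functions $g'$.

Since $\mathcal M$ is a companion matrix, the first entries of the columns of $\hat Y$ with a given $Q_j$ are linearly independent over $\C((h^{1/p}))$. After a change of basis over this field, they have order zero and their leading coefficients $\eta_j$ are independent over $\C$. Excluding the zeros of the Wronskians gives (c) on a small disc. Countably many discs suffice for these constructions, so we have excluded only countably many points.

\emph{Step 3: exact solutions.} Let $\hat Y_N$ be a long truncation of $\hat Y$. We seek a solution $Y=\hat Y_N(1+W)e^Q$ of $Y(v+h)=\mathcal MY(v)$. This requires
\begin{equation}\label{W}
W(v+h)\Lambda-\Lambda W(v)=R\,(1+W(v)),
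\end{equation}
where $R=O(|h|^{N})$ and $N$ is as large as we please. Fix a generic direction $d$ with $\im d>0$. By (a) and (b), for each $j,l$ there is an integer $m$ such that $\psi=Q_j-Q_l+2\pi\ii m\sigma v$ satisfies
\begin{equation}\label{canonical}
0\le\re(\psi'(v)d')\le2\pi\im(\sigma d')
\end{equation}
for $v$ near $v_*$, $d'$ near $d$ and $\sigma$ in a small $\Sigma$. Take a small thin rhombus with opposite vertices $v_\pm=v_*\pm\rho d$ and sides nearly parallel to $d$. For $G$ holomorphic in it, put
\begin{equation*}
f(v)=\sigma\int_{v_-}^{v_+}\frac{e^{\psi(v)-\psi(y)}G(y)}{e^{2\pi\ii\sigma(y-v)}-1}\,dy,
\end{equation*}
along a path passing between $v-h$ and $v$. By the residue theorem,
\begin{equation*}
f(v+h)\Lambda_l/\Lambda_j-f(v)=G(v).
\end{equation*}

At the cost of at most one residue, we may use the broken line from $v_-$ to $v_+$ through an interior point $v'\in v+h\mathbb R$ with $|v'-v|\asymp\min(|h|,|v-v_\pm|)$ and $|v'-v|\le|h|/2$. By \eqref{canonical} the kernel on this line, including the factor $\sigma$, is $O(|\sigma|+|y-v|^{-1})$. Hence $G\mapsto f$ has norm $O(|\sigma|)$ for the weighted norm $\sup|G(v)|\,|v-v_+|^{1/2}|v-v_-|^{1/2}$. Iteration now solves \eqref{W}, holomorphically in $\sigma$, with $W=O(|h|^{N-1})$ on a disc $U$ about $v_*$. Let $(y_j)$ be the first row of $Y$.

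\emph{Step 4: the coefficients.} We have $Y^{\pm1}=O(e^{C|\sigma|})$ with $C$ independent of $M$. By \eqref{system}, the vectors $Y(nh)^{-1}\mathbf A_n$ with $nh\in U$ agree up to $O(|\sigma|e^{(C-M)|\sigma|})$. Take $M$ large and glue them by Lemma \ref{glue}. The resulting vector $(C_j)$ satisfies (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Suppose that $F_k$ is of real type for infinitely many $k$, which we may take in one class modulo the order of $\zeta$. For these $k$, \eqref{realtype} gives $I_{F_k}(\eps)\le V_k\eps$. Lemma \ref{arcs} gives $I_{F_k}(1)\le C$, with $C$ independent of $k\ge K+1$. So by convexity
\begin{equation}\label{small}
I_{F_k}(\eps)\le C\eps\qquad(0<\eps\le1).
\end{equation}

\emph{Step 1: choice of direction.} Cover the non-exceptional points of Proposition \ref{wkb} by countably many of its discs. On each disc, sort the indices $j$ into classes $a$ according to the function $\varphi_j=\varphi_a$. Put $I_a=\max_{j\in a}I_{C_j}$, and discard the classes with $I_a\equiv-\infty$. Let $G_a=I_a(0)+\ii I_a'(0)$, where $I_a'$ is the right derivative. By (a), each equation
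\begin{equation}\label{resonance}
G_a+\varphi_a(v)-G_{a'}-\varphi_{a'}(v)=2\pi\ii jv\qquad(j\in\Z;\ a\ne a'\text{ or }j\ne0)
\end{equation}
has only countably many solutions. Let $\mathcal E$ consist of all these solutions and the exceptional points. Take $\theta$ from Lemma \ref{generic}, with maximizer $v_0$ and maximum $\mu>0$, and work on a disc $U$ containing $v_0$.

By (d), for real $s\in U$ we have
\begin{equation*}
\max(0,\Omega(s))=\max\bigl(0,\max_a(I_a(0)+\re\varphi_a(s))\bigr).
\end{equation*}
Put $T_a(s)=I_a(0)+\varphi_a(s)-\theta s^2$. Then
\begin{equation}\label{Ta}
\max_a\re T_a(v_0)=\mu,\qquad\re T_a(s)<\mu\quad\text{for real $s\ne v_0$}.
\end{equation}
From now on $k$ is large and $|k\eps-\theta|\le1/k$. We let $X\to\infty$ first and $k\to\infty$ afterwards.

\emph{Step 2: saddle points.} Fix a small interval $[s_1,s_2]\subset U$ with $v_0$ in its interior. By Lemma \ref{arcs} and the definition of $\Omega$, the terms of $F_k$ with $n/X\notin[s_1,s_2]$ contribute $O(e^{(\mu-\delta)X})$, where $0<\delta<\mu$ is independent of $k$. In the other terms substitute (d) and apply Poisson summation in $n=Xs$, moving the endpoints to half-integers. The integrand of the $m$th Fourier mode of class $a$ is at most
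\begin{equation}\label{mode}
\exp\bigl(X\bigl[\re T_a(s)-2k(\re s-\pi m/k)\im s+o(1)\bigr]\bigr).
\end{equation}
Decreasing $\delta$, choose a small $\rho$ such that $\re T_a<\mu-2\delta$ within $4\rho$ of $s_1$ and $s_2$.

Move each path to $\im s=-\rho$ on the left of $\pi m/k$ and to $\im s=\rho$ on the right. Join it vertically to the endpoints, and let it cross the axis in the direction $e^{\pi\ii/4}$. The modes with $\pi m/k\notin[s_1,s_2]$ form two geometric series, which we sum before estimating. By \eqref{mode}, everything is $O(e^{(\mu-\delta)X})$ for large $k$, except the crossing segments with $\pi m/k\in[s_1+2\rho,s_2-2\rho]$.

For these $m$, let $v_{a,m}=\pi m/k+O(1/k)$ be the critical point of $\varphi_a(v)+\ii kv^2-2\pi\ii mv$, and let $V_{a,m}$ be the critical value. We obtain
\begin{gather}
F_k=\sum_{a,m}c_{a,m}(\sigma)e^{V_{a,m}\sigma}+O(e^{(\mu-\delta)X}),\label{saddles}\\
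c_{a,m}=\sigma e^{-V_{a,m}\sigma}\sum_{j\in a}C_j\int e^{\sigma(\ii kv^2-2\pi\ii mv)}y_j(v)\,dv,\nonumber
\end{gather}
where the integral is over a fixed segment through $v_{a,m}$. The functions $c_{a,m}$ are holomorphic in $\Sigma$. Write $I_{a,m}$ for their indicators.

\emph{Step 3: neighboring saddle points do not all vanish.} We claim that
\begin{equation}\label{nonvanishing}
\max_mI_{a,m}=I_a\quad\text{when $m$ runs over any $2r^2$ consecutive values.}
\end{equation}
The saddle point method gives, as $X\to\infty$,
\begin{equation*}
c_{a,m}=\kappa_{a,m}\sqrt\sigma\sum_{j\in a}C_je^{Q_{j,m}}\bigl(\eta_j(v_{a,m})+o(1)\bigr),
\end{equation*}
where $\kappa_{a,m}\ne0$ and $Q_{j,m}=o(\sigma)$ depends on $j$ only through $Q_j$. Thus $I_{a,m}\le I_a$. In the situation of (b) we have $Q_{j,m}-Q_{l,m}=\sigma^\beta(g(v_{a,m})+o(1))$. Discard the finitely many $\eps$ for which some $\re\bigl(\sigma^\beta(g(v_{a,m})-g(v_{a,m'}))\bigr)$ with $m\ne m'$ vanishes.

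Group the $j\in a$ according to $Q_j$, and call $\max|C_je^{Q_{j,m}}|$ over a group its size at $m$. For large $X$, two nonzero groups have sizes within a factor $X$ of each other for at most one $m$. So one group exceeds all the others by a factor $X$ for at least $r$ values of $m$. By (c), at one of these values $|c_{a,m}|$ is at least a constant times the size of this group, and hence at least $e^{-o(X)}\max_{j\in a}|C_j|$. This proves \eqref{nonvanishing} for all but finitely many $\eps$, and then for all $\eps$ by continuity.

\emph{Step 4: different saddle points do not cancel.} Call $(a,m)$ \emph{dominant} at $\eps$ if it maximizes
\begin{equation}\label{rate}
I_{a,m}(\eps)+\re\bigl((1-\ii\eps)V_{a,m}\bigr).
\end{equation}
We have $I_a(\eps)+\re((1-\ii\eps)V_{a,m})=\re T_a(\pi m/k)+o(1)$. So by \eqref{Ta} and \eqref{nonvanishing}, the maximum of \eqref{rate} is $\mu+o(1)$. Moreover, dominant pairs satisfy $\pi m/k\to v_0$ and, for large $k$, $\re T_a(v_0)=\mu$. In particular $\re T_a'(v_0)=0$.

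Treating $m$ as a real variable, we have $dV_{a,m}/dm=-2\pi\ii v_{a,m}$. The equation of the critical point gives
\begin{equation*}
(1-\ii\eps)v_{a,m}=\frac{\pi m}k+\frac{\ii\,T_a'(\pi m/k)+o(1)}{2k}.
\end{equation*}
Hence, near a dominant pair, $\re((1-\ii\eps)V_{a,m})$ changes by only $o(1/k)=o(\eps)$ when $m$ changes by at most $2r^2$. By \eqref{nonvanishing}, a dominant pair therefore has $I_{a,m}(\eps)\ge I_a(\eps)-o(\eps)$. But $I_{a,m}$ is convex, and on $[0,2\eps]$ it lies below $I_a(x)=I_a(0)+I_a'(0)x+o(\eps)$. So its one-sided derivatives at $\eps$ are $I_a'(0)+o(1)$, and those of \eqref{rate} are
\begin{equation*}
I_a'(0)+\im V_{a,m}+o(1)=I_a'(0)+\im\varphi_a(v_0)-\pi^2m^2/k+o(1).
\end{equation*}

If only one pair were dominant at $\eps$, then \eqref{saddles} would give $I_{F_k}(\eps)=\mu+o(1)$, contrary to \eqref{small}. So for each large $k$, two distinct pairs $(a,m)$ and $(a',m')$ are both dominant on a set of $\eps$ of positive measure. At almost every point of this set their derivatives agree, whence
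\begin{equation*}
I_a'(0)+\im\varphi_a(v_0)-I_{a'}'(0)-\im\varphi_{a'}(v_0)=(2\pi v_0+o(1))(m-m')+o(1).
\end{equation*}
Thus $m-m'$ is bounded, and along a subsequence $a$, $a'$ and $j=m-m'$ are constant. Since also $\re T_a(v_0)=\re T_{a'}(v_0)$, the point $v_0$ satisfies \eqref{resonance}. This contradicts $v_0\notin\mathcal E$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
By \eqref{AGsum}, (i) implies (ii), and (ii) clearly implies (iii). For the rest of the paper we assume (iii), with the $A_n$ not all zero, and we let $k$ run through the values provided by (iii). We pass to infinite subsets freely and write $z=1/k$. By Theorem \ref{growth}, $\|B_n\|\le e^{o(n)}$.

Suppose that $S_k$ has weight $w-\frac12$, so that $w\ge\frac12$. Its expansion at the cusp $0$ shows that, as $t\to0^+$, $S_k(e^{-t})$ equals $t^{1/2-w}e^{\gamma't}$ times a finite sum of terms $c_Ve^{V/t}$, up to an error of polynomial growth. The product in \eqref{Fk} is $O(t^{-1/2}e^{-\pi^2/24t})$ at $q=e^{-t}$. Therefore
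\begin{equation}\label{closed}
F_k(e^{-t})=t^{-w}e^{\gamma t}\sum_Vc_Ve^{-V/t}+O(e^{-1/3t}).
\end{equation}
The sum is finite, the $V$ are real, and $w$, $\gamma$, $V$, $c_V$ depend on $k$. The exponent in the error term does not. We compare \eqref{closed} with a second expansion which depends analytically on $z$.

\subsection{Three lemmas}
Write $A_n(e^{-t})=\sum_ja_j(n)t^j$ and $R_j(s)=\sum_{n\ge0}a_j(n)e^{-ns}$. By Lemma \ref{arcs} and Cauchy's estimate on a circle of radius $\asymp1/(n+1)$,
\begin{equation}\label{cauchy}
|a_j(n)|\le C^{n+1}(C(n+1))^j.
\end{equation}
Here we use that $d_i\ge2$ in \eqref{adm}.

\begin{lemma}\label{quasi}
There are integers $N\ge4$ and $K$, and polynomials $P_{\xi,j}$ of degree at most $K(j+1)$, such that
\begin{equation*}
a_j(n)=p_j(n):=\sum_{\xi\in\frac1N\Z/\Z}e^{2\pi\ii\xi n}P_{\xi,j}(n)\qquad\text{for }n\ge K(j+1).
\end{equation*}
For every $0<\eta\le1$ there is a $C$ such that
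\begin{equation}\label{gevrey}
|P_{\xi,j}^{(d)}(0)|\le C^{j+1}j!\,\eta^d,\qquad|R_j(s)|\le C^{j+1}j!,
\end{equation}
the latter for $|\re s|\le1$ and $\operatorname{dist}(s,\frac{2\pi\ii}N\Z)\ge2\eta$.
\end{lemma}

\begin{proof}
The coefficient of $t^j$ in $1/D_n(e^{-t})$ is a polynomial in $n$ of degree at most $j$. So it suffices to prove the first assertion for $B_n(e^{-t})=\sum b_j(n)t^j$. Put $f_j(y)=\sum_nb_j(n)y^n$. Expanding the recurrence for $B_n$ in powers of $t$ gives
\begin{equation*}
\mathcal L_0f_j=-\sum_{i=1}^j\mathcal L_if_{j-i}+(\text{a polynomial of bounded degree}).
\end{equation*}
Here $\mathcal L_0\ne0$, and $\mathcal L_i\in\Q[y][y\,d/dy]$ has bounded degree in $y$ and order at most $i+O(1)$. Hence the singularities of all the $f_j$ lie in one finite set.

The series $j!f_j$ has integer coefficients and converges for $|y|<1$. By the P\'olya--Carlson theorem \cite{Ca}, such a series either has the unit circle as a natural boundary or is rational with poles at roots of unity. So $f_j$ is rational, with finite poles only at $N$th roots of unity for a fixed $N$. At each of these points and at $\infty$, $\mathcal L_0$ changes the order of any sufficiently high pole by a fixed amount, while $\mathcal L_i$ raises it by at most $i+O(1)$. By induction all poles of $f_j$ have order $O(j+1)$, which is the first assertion.

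On each residue class modulo $N$, interpolate at equally spaced points of size $\asymp j+1$ and use \eqref{cauchy}. This bounds the coefficient of $n^d$ in $P_{\xi,j}$ by $C^{j+1}(j+1)^{j-d}$. Since $d\le K(j+1)$, the first bound in \eqref{gevrey} follows. The second follows by applying Cauchy's estimate to $(1-e^{2\pi\ii\xi-s})^{-1}$ on circles of radius $3\eta/2$, and using \eqref{cauchy} for $n<K(j+1)$.
\end{proof}

A formal series $H=\sum_{m\in\frac12\Z}h_mt^m$ has \emph{parameters} $(\tau,\delta)$, where $\tau,\delta>0$, if
\begin{equation*}
h_m=O(\Gamma(m+1)\delta^{-m}),\qquad h_{-m}=O(\tau^m/\Gamma(m+1))\qquad(m\ge0).
\end{equation*}
Its \emph{value} $H(t)$ is the sum over $m\le\delta/(2|t|)$. Moving this cutoff by a factor of at most $2$ changes the value by $O(e^{-\delta/2|t|})$.

\begin{lemma}\label{exact}
Let $H$ have parameters $(\tau,\delta)$, with $\tau/\delta$ less than a suitable absolute constant. Suppose that $w\in\frac12\Z$ and that
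\begin{equation*}
H(t)=t^{-w}e^{\gamma t}\sum_Vc_Ve^{-V/t}+O(e^{-\delta/2t})\qquad(t\to0^+),
\end{equation*}
with finitely many real $V$. Then $H$ is the Laurent series in $t^{1/2}$ of the function $t^{-w}e^{\gamma t}\sum_{|V|\le2\tau}c_Ve^{-V/t}$.
\end{lemma}

\begin{proof}
Put $\sigma=1/t$, and let $\Delta$ be $H(t)$ minus the last function. Clearly no $V<-\tau$ occurs. By Lemma \ref{glue}, $\Delta$ is within $O(e^{-c\delta|\sigma|})$ of a function holomorphic near $-\pi/8\le\arg\sigma\le3\pi/4$, with $c<1/2$ absolute. The indicator of this function at $e^{3\pi\ii/4}$ is at most $\sqrt2\tau$. Suppose that some $V\in(2\tau,c\delta)$ occurs, and take the least one. Then the indicator equals $-V\re\sigma$ near the positive axis. By convexity it is at least $V/\sqrt2>\sqrt2\tau$ at $e^{3\pi\ii/4}$, a contradiction.

So $\Delta=O(e^{-c\delta\sigma/2})$ for $\sigma>0$. Now fix the cutoff at $\delta X/2$. On the double cover of the annulus $X/2\le|\sigma|\le2X$, the function $\Delta$ is holomorphic and $O(e^{5\tau X})$. If $\tau/\delta$ is small, the two-constants theorem shows that it is exponentially small on $|\sigma|=X$. Letting $X\to\infty$, each Laurent coefficient of $\Delta$ vanishes.
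\end{proof}

\begin{lemma}\label{bounded}
Let $h_m(z)$, $m\in\Z$, be holomorphic on a disc about $0$ and not all zero. Suppose that for $m\ge0$ we have $|h_m|\le C^{m+1}m!$ and $|h_{-m}|\le C^{m+1}/m!$, and that $h_{-m}$ vanishes at $0$ to order at least $m/C-C$. Suppose also that along a sequence of nonzero $z\to0$,
\begin{equation*}
H:=\sum_mh_m(z)t^m=e^{\gamma t}E(1/t),
\end{equation*}
where the number $\gamma$ and the entire function $E$ depend on $z$. Then $\gamma$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $L=|\gamma|^{1/2}\to\infty$, and fix a small $\epsilon>0$. By the Schwarz lemma, $\sum_{m\ge0}|h_{-m}(z)|y^m\le e^{o(y)}$ as $z\to0$ and $y\to\infty$. The coefficients of $E=e^{-\gamma t}H$ involve only the $h_m$ with $m\le0$. So for each fixed $\epsilon'>0$ we have $|E|\le e^{\epsilon'L+o(L)}$ on $|t|\ge\epsilon'/L$. Hence $|E|\le e^{o(L)}$ on $|t|\ge\epsilon/4L$.

For $m\ge6\epsilon L$, Cauchy's estimate on $|t|=m/L^2$ gives $|h_m|\le e^{o(L)}(eL^2/m)^m$. Using $|h_m|\le C^{m+1}m!$ for $0\le m<6\epsilon L$, we find that $|H|\le e^{o(L)}$ on the annulus $\epsilon/4\le L|t|\le\epsilon$. On a third of its outer circle, $|H|=|e^{\gamma t}E|\le e^{-\epsilon L/2+o(L)}$. By the two-constants theorem, $|H|\le e^{-cL}$ on $L|t|=\epsilon/2$. Thus $h_m(z)=O(L^{|m|}e^{-cL})$ for each $m$, and so $L=O(\log|1/z|)$.

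Let $z^\nu$ be the highest power of $z$ dividing every $h_j$, and let $j_0$ be the least $j$ for which $z^{-\nu}h_j$ is nonzero at $0$. For fixed $m>\max(0,j_0)$,
\begin{equation*}
\sum_{j\le m}z^{-\nu}h_j(z)\frac{(-\gamma)^{m-j}}{(m-j)!}=0.
\end{equation*}
The terms with $j<j_0$ have sum $o(1)$, since $\gamma=O(\log^2|1/z|)$. Among the rest, the term $j=j_0$ dominates, a contradiction.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
Fix $\eta$ small in terms of $N$. Put $R(s,t)=\sum_{j<c/t}t^jR_j(s)$, with $c>0$ so small that $R(s,t)$ is bounded in the region of \eqref{gevrey}. For $n\le c'/t$ with $c'$ small, \eqref{cauchy} shows that $A_n(e^{-t})$ is exponentially close to $\sum_{j<c/t}a_j(n)t^j$. For $n>c'/t$ and large $k$, both are negligible after multiplication by $e^{-ktn^2}$. Writing $e^{-ktn^2}$ as a Fourier integral, we get
\begin{equation}\label{integral}
F_k(e^{-t})=\frac1{\ii\sqrt{4\pi kt}}\int_{\re s=2\eta}R(s,t)e^{s^2/4kt}\,ds+O(e^{-c''/t}),
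\end{equation}
with $c''>0$ independent of $k$.

\emph{Step 1: each $R_j$ is odd.} Expand $R_j(s)=\sum_ir_{j,i}s^i$ at $s=0$, and put $T=kt$. By \eqref{gevrey}, for $i,d\ge0$,
\begin{equation*}
|r_{j,i}|\le C^{j+1}j!\,(N/\pi)^i,\qquad|r_{j,-d-1}|=|P_{0,j}^{(d)}(0)|\le C^{j+1}j!\,\eta^d.
\end{equation*}
Termwise integration in \eqref{integral} gives the series
\begin{equation*}
G=\sum_{j,i}r_{j,i}\,\mu_i\,z^jT^{j+i/2},\qquad\mu_i=\frac{2^i\sqrt\pi}{\Gamma((1-i)/2)}.
\end{equation*}
For small $z$ its coefficients as a series in $T$ are holomorphic in $z$. It has parameters $(\eta^2,\delta)$, with $\delta$ depending only on $N$. The range $|\im s|\ge\pi/2N$ of the integral is exponentially small in $1/T$, and on the remaining range the Laurent expansion converges geometrically. So, after decreasing $\delta$, the value of $G$ is $F_k(e^{-t})+O(e^{-\delta/2T})$.

Let $G^+$ be the part of $G$ with $i$ even, that is, with integral powers of $T$. By \eqref{closed} and Lemma \ref{exact},
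\begin{equation*}
G^+=e^{\gamma zT}E(1/T),\qquad E\text{ entire},\quad E(0)=0.
\end{equation*}
Indeed, $E=0$ if $w\notin\Z$, and otherwise $w\ge1$. Suppose that some $R_j$ has nonzero even part $R_j^+$, and take the least such $j$. Since $\deg P_{0,l}\le K(l+1)$ for all $l$, Lemma \ref{bounded} applies to $G^+$. So we may assume that $\gamma z$ tends to a limit $\gamma_0$. Dividing by $z^j$ and letting $z\to0$ in each coefficient, we see that
\begin{equation*}
e^{-\gamma_0T}\,T^j\sum_{i\text{ even}}r_{j,i}\mu_iT^{i/2}
\end{equation*}
is a nonzero polynomial in $1/T$ without constant term. Thus $R_j^+$ has a pole at $0$. Also the last sum converges while $|\mu_{2i}|$ grows factorially, so $R_j^+$ has no other pole. This contradicts its periodicity.

The oddness of the $R_j$ says that
\begin{equation}\label{even}
p_j(-n)=p_j(n),\qquad a_j(0)=\tfrac12p_j(0),\qquad a_j(n)=p_j(n)\quad(n\ge1).
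\end{equation}

\emph{Step 2: the exponentially small terms.} By oddness, the integral in \eqref{integral} is $\pi\ii$ times the sum of its residues. The principal part of $R_j$ at $2\pi\ii\xi$ is $\sum_dP_{\xi,j}^{(d)}(0)(s-2\pi\ii\xi)^{-d-1}$. Hence the main term of \eqref{integral} is
\begin{equation}\label{residues}
\frac12\sqrt{\frac{\pi z}t}\sum_{\xi\in\frac1N\Z}e^{-\pi^2\xi^2z/t}H_\xi(z,\pi\ii\xi z,t),
\end{equation}
where
\begin{equation*}
H_\xi(z,u,t)=\sum_{j,l,d\ge0}P_{\xi,j}^{(2l+d)}(0)\frac{(z/4)^lu^d}{l!\,d!}\,t^{j-l-d}
\end{equation*}
is cut off at $j<c/t$. By \eqref{gevrey} the cut-off sum is $O(e^{\tau/t})$, with $\tau=\eta|u|+\eta^2|z|/4$. The terms $\xi$ and $-\xi$ in \eqref{residues} are equal.

Now regard $H_\xi$, without the cutoff, as a series in integral powers of $t$. For small $z$ and $u$, \eqref{gevrey} shows that its coefficients are holomorphic in $(z,u)$ and that it has parameters $(\tau,\delta_0)$ with $\delta_0$ fixed. Its value agrees with the cut-off sum up to $O(e^{-c''/t})$, after decreasing $c''$. The coefficient of $t^{-m}$ vanishes to order $m$ at $(0,0)$. Moreover,
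\begin{equation}\label{heat}
\partial_zH_\xi=\frac t4\,\partial_u^2H_\xi,\qquad H_\xi(0,nt,t)=\sum_jP_{\xi,j}(n)t^j.
\end{equation}

We claim that for each $\xi\ge0$ and all large $k$, depending on $\xi$,
\begin{equation}\label{Hclosed}
H_\xi(z,\pi\ii\xi z,t)=t^{1/2-w}e^{\gamma t}\sum_Vc_{\xi,V}e^{-V/t}
\end{equation}
as series in $t^{1/2}$, with a finite sum on the right. We use induction on $\xi$. Equate \eqref{closed} with \eqref{residues} and subtract the earlier terms, which preserves the form of \eqref{closed}. Put $\delta=(\xi+1/N)z/N$. After division by $e^{-\pi^2\xi^2z/t}$, the later terms and the errors are $O(e^{-\delta/t})$ for large $k$. Since $\tau/\delta=O(N\eta)$, Lemma \ref{exact} gives \eqref{Hclosed}.

We shall use the following principle several times. The series $H_\xi(z,u,t)$ depends only on $\xi$ modulo $1$, and a holomorphic function of $(z,u)$ which vanishes on infinitely many of the lines $u=\pi\ii\xi z$ is zero. In particular, by \eqref{even} and \eqref{heat}, there is a $\xi>0$ for which the left side of \eqref{Hclosed} is nonzero for all small $z\ne0$. It contains only integral powers of $t$. Therefore $w\in\frac12+\Z$ for all large $k$; that is, $S_k$ has integral weight. Mock theta functions have half-integral weight, so Corollary \ref{cor} follows. \qed

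\subsection{Proof of Theorem \ref{main}}
It remains to deduce (i) from \eqref{Hclosed}.

\emph{Step 1: a differential equation.} By Lemma \ref{bounded} we may assume that $\gamma$ tends to a limit $c$. Write $e^{-\gamma t}H_\xi=\sum_{i\in\Z}E_{\xi,i}(\gamma,z,u)t^{-i}$. The $E_{\xi,i}$ are holomorphic near $(c,0,0)$. By \eqref{Hclosed}, each function $E_{\xi,i}(\gamma,z,\pi\ii\xi z)$ with $i<0$ and $\xi>0$ vanishes at all but finitely many of our points $(\gamma,z)$. The ideal of germs at $(c,0)$ generated by these functions is finitely generated. So their common zero set contains a curve $\gamma=\gamma(z)$, given by a convergent Puiseux series with $\gamma(0)=c$. By the principle above, with a root of $z$ as the variable, $E_{\xi,i}(\gamma(z),z,u)=0$ for all $i<0$.

Along this curve, \eqref{heat} becomes
\begin{equation*}
\mathcal DE_{\xi,i}=4\,\partial_zE_{\xi,i-1},\qquad\mathcal D=\partial_u^2-4\gamma'(z).
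\end{equation*}
If $\mathcal D^mE=0$, then $\mathcal D^{m+1}\partial_zE=0$. Hence $\mathcal D^{2i+1}E_{\xi,i}=0$ by induction. The first nonzero $E_{\xi,i}$ satisfies $\partial_u^2E_{\xi,i}=4\gamma'(z)E_{\xi,i}$. Dividing by its leading power of $z$, we see that $4\gamma'(z)$ has a finite limit $b^2$ at $z=0$.

Now set $z=0$, and fix a residue class modulo $N$ on which $A_n$ is not identically zero. By \eqref{even} and \eqref{heat}, for $n\ge1$ in this class,
\begin{equation}\label{Ei}
e^{-ct}A_n(e^{-t})=\sum_{i\ge0}t^{-i}E_i(nt),\qquad(\partial_u^2-b^2)^{2i+1}E_i=0.
\end{equation}
The first equation is an identity in $\C[n][[t]]$. The coefficient of each $n^d$ in $A_n(e^{-t})$ lies in $\Q[[t]]$ and equals $e^{ct}$ times a polynomial. Applying automorphisms of $\C$ gives $c\in\Q$. Then $E_i\in\Q[[u]]$, and in the same way $b^2\in\Q$.

By the differential equation,
\begin{equation}\label{laplace}
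\sum_{d\ge0}E_i^{(d)}(0)y^{-d-1}=\frac{\Pi_i(y)}{(y^2-b^2)^{2i+1}},
\end{equation}
where the polynomial $\Pi_i$ is determined by the $E_i^{(d)}(0)$ with $i\le d\le4i+1$. By \eqref{gevrey} these are at most $C^{i+1}(d-i)!$ in absolute value. So \eqref{laplace} gives, for all $d$,
\begin{equation*}
\frac{|E_i^{(d)}(0)|}{d!}\le\frac{C^{i+d+1}}{i!\,\max(0,d-4i-1)!}.
\end{equation*}
Hence $A_n(e^{-t})$ is entire, and $A_n$ is a Laurent polynomial $\sum_ma_{n,m}q^m$. Since $A_n=B_n/D_n$, the $a_{n,m}$ have bounded denominators.

\emph{Step 2: a $p$-adic argument.} Let $p$ be any large prime. Choose $1\le n_0\le N$ so that $n=n_0p$ lies in our class. Then $A_n\ne0$. Put $m'=(m+c)/n$ and $u=nt$, so that \eqref{Ei} reads
\begin{equation}\label{padic}
\sum_ma_{n,m}e^{-m'u}=\sum_{i\ge0}(n/u)^iE_i(u).
\end{equation}
We work over the unramified field $\Q_p(b)$, in which $2b$ is zero or a unit.

On our class, $j!$ times the coefficient of $t^j$ in \eqref{Ei} is a polynomial of degree at most $K(j+1)$ with $p$-integral values. Its coefficients therefore have valuation at least $-K(j+1)/(p-1)$. So the coefficients of $\Pi_i$ have valuation at least $-K'(i+1)/p$, with $K'$ independent of $i$ and $p$. Partial fractions in \eqref{laplace} give $E_i=\sum_\pm e^{\pm bu}\Pi_{i,\pm}(u)$, where the polynomials $\Pi_{i,\pm}$ have degree at most $4i+1$ and satisfy a bound of the same kind. As $|n|_p=1/p$, the series
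\begin{equation*}
G_\pm(u)=\sum_i(n/u)^i\Pi_{i,\pm}(u)
\end{equation*}
converge on the annulus $\mathcal A:\ p^{-1/8}\le|u|_p\le p^{1/8}$.

The series $e^{yu}$ with $|y|_p\le1$ converge for $|u|_p\le p^{-1/16}$. Each term on the right of \eqref{padic} is a power series in $u$, so by the maximum principle their sum also converges on this disc. This forces $|m'|_p\le1$ whenever $a_{n,m}\ne0$. On the part of $\mathcal A$ inside the disc we obtain
\begin{equation*}
\sum_ma_{n,m}e^{-m'u}=e^{bu}G_+(u)+e^{-bu}G_-(u).
\end{equation*}

Let $\mathcal K$ be the fraction field of the ring of analytic functions on $\mathcal A$. If $|y|_p\le1/p$, then $e^{yu}\in\mathcal K$. If $|y|_p=1$, then $f'=yf$ has no nonzero solution in $\mathcal K$, because $|f'|\le p^{-1/8}|f|$ for the Gauss norm of radius $p^{1/8}$. Differentiating a shortest linear relation now shows that exponentials $e^{yu}$ with the $y$ distinct modulo $p$ are independent over $\mathcal K$. Therefore
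\begin{equation*}
m'\equiv\pm b\pmod p\qquad\text{whenever }a_{n,m}\ne0.
\end{equation*}

In particular $b^2$ is a square modulo every large prime, so $b\in\Q$. Write $m=\lambda n^2\pm bn-c$, where $\lambda=(m'\mp b)/n$. The congruence shows that $\lambda$ has bounded denominator, and Lemma \ref{arcs} shows that it is bounded. So $\lambda$ lies in a finite set independent of $p$.

Let $m_1(n),\dots,m_r(n)$ be the resulting distinct quadratic polynomials. The equation $\prod_j(\partial_t+m_j(n))\,A_n(e^{-t})=0$ holds for infinitely many $n$ in our class. Its Taylor coefficients are polynomials in $n$, so it holds throughout the class. Solving a Vandermonde system gives $A_n=\sum_j\psi_j(n)q^{m_j(n)}$ for large $n$, with rational functions $\psi_j$. Their values have bounded denominators, so they are polynomials. Combining the residue classes, we have for all $n\in\Z$
\begin{equation}\label{thetatype}
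\sum_jp_j(n)t^j=q^{-c}\sum_{\lambda,\pm}\psi_{\lambda,\pm}(n)q^{\lambda n^2\pm bn},\qquad q=e^{-t}.
\end{equation}
Here $\psi_{\lambda,\pm}(n)=\sum_\xi e^{2\pi\ii\xi n}\psi_{\lambda,\pm,\xi}(n)$ with polynomials $\psi_{\lambda,\pm,\xi}$, and we use only one sign if $b=0$.

\emph{Step 3: conclusion.} Put $z_\lambda=1/(k+\lambda)$. The series $H_\xi$ is a Gaussian average of $\sum_jP_{\xi,j}t^j$. Completing the square in \eqref{thetatype} therefore gives
\begin{multline*}
\sqrt z\,e^{-\pi^2\xi^2z/t}H_\xi(z,\pi\ii\xi z,t)\\
=\sum_\lambda\sqrt{z_\lambda}\,e^{-\pi^2\xi^2z_\lambda/t}e^{(c+b^2z_\lambda/4)t}Z_{\lambda,\xi}(z_\lambda,\pi\ii\xi z_\lambda,t),
\end{multline*}
where
\begin{equation*}
Z_{\lambda,\xi}(z,u,t)=\sum_\pm e^{\mp bu}\sum_{l\ge0}\frac{(z/4t)^l}{l!}\,\psi_{\lambda,\pm,\xi}^{(2l)}\Bigl(\frac ut\mp\frac{bz}2\Bigr)
\end{equation*}
is a polynomial in $1/t$. For $\xi>0$ the numbers $\xi^2z_\lambda$ are distinct. So \eqref{Hclosed} shows that each $Z_{\lambda,\xi}(z_\lambda,\pi\ii\xi z_\lambda,t)$ is a multiple of $t^{-d}$, where $d=w-\frac12$, and that $\gamma=c+b^2z_\lambda/4$ if it is nonzero.

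Thus $d$ is bounded, and we may take it constant. By the principle above, $Z_{\lambda,\xi}(z,u,t)$ is a multiple of $t^{-d}$ identically in $z$ and $u$. This holds for each sign separately, since $e^{bu}$ and $e^{-bu}$ are independent over the polynomials when $b\ne0$. Setting $z=0$ shows that each $\psi_{\lambda,\pm,\xi}(n)$ is a multiple of $n^d$. The coefficient of $t^{1-d}$ then gives
\begin{equation*}
\mp2db\,u^{d-1}+d(d-1)u^{d-2}=0.
\end{equation*}
So either $d=0$, or $d=1$ and $b=0$. Finally, if $b\ne0$, then the equation $\gamma=c+b^2z_\lambda/4$ allows only one $\lambda$. By \eqref{even} and \eqref{thetatype}, these are the two cases of \eqref{AG}, with $n=2\nu$ and with $q$ replaced by $q^4$. \qed

\end{document}
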